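# Orthogonal Latin hypercubes from a single swap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Bingham, Sitter and Tang proved that an orthogonal Latin hypercube with $n\ge4$ runs and more than one factor exists if and only if $n\not\equiv2\pmod 4$. We give a direct proof: list the levels in pairs $-x,x$ and swap two entries. One construction covers every admissible $n$, with no induction and no starting designs.

## 1. The theorem and its known proofs

The *levels* for $n$ runs are the $n$ numbers
$$S_n=\left\{-\tfrac{n-1}{2},\,-\tfrac{n-3}{2},\,\dots,\,\tfrac{n-1}{2}\right\}.$$
An *orthogonal Latin hypercube* $\mathrm{OLH}(n,m)$ is an $n\times m$ matrix whose columns are pairwise orthogonal orderings of $S_n$. The columns are called *factors*. Our subject is the existence theorem of [1], stated there as Theorem 2.

> **Theorem** (Lin, Bingham, Sitter and Tang). Let $n\ge4$. An $\mathrm{OLH}(n,m)$ exists for some $m\ge2$ if and only if $n\not\equiv2\pmod4$.

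Equivalently, one asks for a permutation $\pi$ of $1,\dots,n$ with $\sum i\,\pi(i)=n(n+1)^2/4$, that is, with Spearman correlation zero. These balanced permutations appear in an exercise of Knuth [2]; see also [3]. In this form necessity is a standard integrality observation. The substance of the theorem is existence, for which I know three earlier routes.

**The published proof.** In [1], existence is deduced from a stronger lower bound on the number of factors. The argument uses small designs found by computer, a Kronecker product construction, two stacking methods, and an induction in twelve residue classes modulo 16. The authors mention that a direct proof is possible, but omit it.

**Four rows at a time.** A much shorter proof can be extracted from the tools of [1]. Appending the rows
$$(x,y),\quad(y,-x),\quad(-x,-y),\quad(-y,x),\qquad x=\tfrac{n+1}2,\ y=\tfrac{n+3}2,$$
turns an $\mathrm{OLH}(n,2)$ into an $\mathrm{OLH}(n+4,2)$. Induction settles $n\equiv0,1\pmod4$ from trivial starting points. Since there is no three-run design, the class $n\equiv3\pmod4$ needs a seven-run design that is found and checked separately. One is printed in [4, Table 19.4].

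**All values by induction.** Sack and Úlfarsson [5, Section 2] prove that for $n\ge4$ the sum $\sum i\,\pi(i)$ takes every integer value between its extremes. This implies the theorem. Their induction starts from eleven permutations of length four. It extends permutations in two ways and checks that the two resulting intervals of values leave no gap.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new.

| Proof | Recursion | Nontrivial starting data | Branches of the existence argument |
|---|---|---|---|
| Published proof [1] | $n\to n+16$ | table of small designs | twelve residue classes |
| Four rows at a time | $n\to n+4$ | a seven-run design | three residue classes |
| Via [5] | $n\to n+1$ | eleven permutations | two extensions |
| **Section 2** | **none** | **none** | **one construction** |

In particular, $n\equiv3\pmod4$ no longer needs special treatment. Both directions come from a single number $T$. If $T$ is not an integer, no design exists. If it is, a factorization of $T$ tells us which two entries to swap.

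Section 2 is the whole proof and uses no outside result. The later sections are supplements.

## 2. The proof

For an ordering $y=(y_1,\dots,y_n)$ of $S_n$, put
$$F(y)=y_1+2y_2+\dots+ny_n.$$
The levels sum to zero, so $F(y)$ is the inner product of $y$ with the increasing ordering of $S_n$. We may sort the rows of a design by its first column, so the question is whether $F$ takes the value $0$. We use two observations.

1. Swapping $y_p$ and $y_q$ subtracts the integer $(q-p)(y_q-y_p)$ from $F$.

2. Call $y$ *paired* if every positive level $x$ comes immediately after $-x$. Each such pair contributes $-ix+(i+1)x=x$ to $F$. There are $\lfloor n/2\rfloor$ positive levels, with mean $\frac12\lceil n/2\rceil$. So every paired ordering has
$$F(y)=T:=\tfrac12\lfloor n/2\rfloor\lceil n/2\rceil .$$

If $n\equiv2\pmod4$, then $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ are both odd, so $T$ is not an integer. Every ordering is reached from a paired one by swaps, so $F$ is never $0$.

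Otherwise one of these two numbers is even. Call it $2k$ and call the other $h$, so that
$$n=h+2k,\qquad T=hk.$$
Let $b=(n-1)/2$ be the largest level, and let $a=b-k=(h-1)/2$. Since $n\ge4$, we have $0<a<b$. Take a paired ordering of the form
$$\underbrace{-a,\ a,\ \dots}_{\text{the }h\text{ levels in }[-a,a]}\ ,\ \ \underbrace{-b,\ b,\ \dots}_{\text{the other levels}}$$
and swap $a$ with $b$. They stand in positions $2$ and $h+2$, and $b-a=k$. Hence $F$ becomes $T-hk=0$. ∎

## 3. Examples and the excluded sizes

In each example, the increasing ordering and the ordering in the last column form an $\mathrm{OLH}(n,2)$.

| $n$ | $h$ | $k$ | Paired ordering | After the swap |
|---|---|---|---|---|
| 7 | 3 | 2 | $(-1,\mathbf1,0,-3,\mathbf3,-2,2)$ | $(-1,\mathbf3,0,-3,\mathbf1,-2,2)$ |
| 8 | 4 | 2 | $\frac12(-3,\mathbf3,-1,1,-7,\mathbf7,-5,5)$ | $\frac12(-3,\mathbf7,-1,1,-7,\mathbf3,-5,5)$ |
| 9 | 5 | 2 | $(-2,\mathbf2,-1,1,0,-4,\mathbf4,-3,3)$ | $(-2,\mathbf4,-1,1,0,-4,\mathbf2,-3,3)$ |

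At the exceptional size $n=3$ we would have $a=0$, so there is no pair $-a,a$ with which to begin.

For $n=4k+2\ge6$, the same swap with $h=2k+2$ gives
$$F=\tfrac12(2k+1)^2-k(2k+2)=\tfrac12 .$$
This minimizes $|F|$, because all values of $F$ lie in $\frac12+\mathbb Z$. Each column has squared length $n(n^2-1)/12$, so the correlation is $6/(n(n^2-1))$. Thus the construction attains the least possible absolute correlation for every $n\ge4$.

## 4. Supplement: the two construction theorems of [1]

The other two theorems of [1] build large designs from small ones. They are no longer needed for the existence theorem, but we include short proofs for completeness. The construction and its orthogonality calculation are those of [1]. We replace its level-by-level check of the Latin property by a composition of two involutions.

**Lemma.** Let $P,Q$ be finite sets of reals, each symmetric about $0$. Let the columns of $C$ be orderings of $P$, and those of $B$ orderings of $Q$. Let $A$ and $D$ be $\pm1$ matrices of the same sizes as $C$ and $B$, respectively. Suppose that:

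- each of $A,B,C,D$ has orthogonal columns;
- $A^{\mathsf T}C=0$ or $B^{\mathsf T}D=0$;
- either $a_{pi}=a_{p'i}$ whenever $c_{pi}=-c_{p'i}$, or $d_{qj}=d_{q'j}$ whenever $b_{qj}=-b_{q'j}$.

Then the columns of $L=A\otimes B+C\otimes D$ are orthogonal, and each is a rearrangement of the numbers $c+b$ with $(c,b)\in P\times Q$.

*Proof.* The cross terms in $L^{\mathsf T}L$ are $A^{\mathsf T}C\otimes B^{\mathsf T}D=0$ and its transpose. Hence
$$L^{\mathsf T}L=A^{\mathsf T}A\otimes B^{\mathsf T}B+C^{\mathsf T}C\otimes D^{\mathsf T}D,$$
which is diagonal.

A fixed column of $L$ has entries $\delta(b)c+\alpha(c)b$ for $(c,b)\in P\times Q$. Here $\alpha(c)$ and $\delta(b)$ are the signs in $A$ and $D$ at the positions of $c$ and $b$. By hypothesis, $\alpha$ or $\delta$ is an even function. The maps
$$\sigma(c,b)=(c,\alpha(c)b),\qquad \tau(c,b)=(\delta(b)c,b)$$
are involutions of $P\times Q$. The map $(c,b)\mapsto(\delta(b)c,\alpha(c)b)$ equals $\sigma\circ\tau$ if $\alpha$ is even, and $\tau\circ\sigma$ if $\delta$ is even. It therefore permutes $P\times Q$. ∎

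**Theorem 1 of [1].** *Under these hypotheses, if $C$ and $B$ are orthogonal Latin hypercubes with $n_1$ and $n_2$ runs, then $A\otimes B+n_2C\otimes D$ is an orthogonal Latin hypercube.*

*Proof.* Apply the lemma with $n_2C$ in place of $C$. The translates $n_2c+S_{n_2}$, for $c\in S_{n_1}$, partition $S_{n_1n_2}$. ∎

**Theorem 3 of [1].** *Suppose that $4\mid n$ and that an $\mathrm{OLH}(n,m)$ and a Hadamard matrix of order $n$ exist. Then an $\mathrm{OLH}(2rn+e,rm)$ exists for $r\in\{1,2,4,8\}$ and $e\in\{0,1\}$.*

The proof below works for every $r=2^t$. In place of the tabulated matrices of [1], it uses the standard Clifford algebra sign rule. Related matrices for all powers of two are known [6, 7].

*Proof.* Index rows by $u\in\{\pm1\}^t$ and columns by $V\subseteq\{1,\dots,t\}$. The columns $\chi_V(u)=\prod_{i\in V}u_i$ form a Hadamard matrix $H$. Put
$$\lambda=\tfrac{rn+e}2,\qquad \mu_i=2^{i-2}n,\qquad s_i(V)=(-1)^{|V\cap\{1,\dots,i\}|},$$
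and let $X$ have columns
$$X_V=\chi_V\cdot\Big(\lambda+\sum_i s_i(V)\mu_iu_i\Big)=\lambda\chi_V+\sum_i s_i(V)\mu_i\,\chi_{V\triangle\{i\}}.$$
By binary expansion, the absolute values in each column run once through the set of positive numbers $\lambda+nS_r$. Distinct columns $X_V,X_W$ are orthogonal:

- If $V\triangle W=\{i\}$, their inner product is $r\lambda\mu_i\big(s_i(V)+s_i(W)\big)=0$.
- If $V\triangle W=\{i,j\}$ with $i<j$, it is $r\mu_i\mu_j\big(s_i(V)s_j(W)+s_j(V)s_i(W)\big)$. This vanishes because $s_i(W)=-s_i(V)$ and $s_j(W)=s_j(V)$.
- Otherwise their expansions have no character in common.

Let $B$ be the given $\mathrm{OLH}(n,m)$. Its columns are linearly independent, so $m\le n$, and we may take $D$ to be $m$ columns of the given Hadamard matrix. Apply the lemma with
$$A=\begin{pmatrix}H\\H\end{pmatrix},\qquad C=\begin{pmatrix}X\\-X\end{pmatrix}.$$
It gives $rm$ orthogonal columns, each running once through
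$$\pm(\lambda+nS_r)+S_n=\pm(\lambda+S_{rn})=S_{2rn+e}\setminus\{0\}.$$
If $e=1$, append a row of zeros. ∎

## References

[1] C. D. Lin, D. Bingham, R. R. Sitter and B. Tang, A new and flexible method for constructing designs for computer experiments, *Ann. Statist.* **38** (2010), 1460–1477. arXiv:1010.0328.

[2] D. E. Knuth, *The Art of Computer Programming*, Vol. 4, Fascicle 2, Addison-Wesley, 2005, p. 74, Exercise 104.

[3] *The On-Line Encyclopedia of Integer Sequences*, sequence A056876.

[4] C. D. Lin and B. Tang, Latin hypercubes and space-filling designs, in *Handbook of Design and Analysis of Experiments*, CRC Press, 2015. Numbering as in arXiv:2203.06334.

[5] J. Sack and H. Úlfarsson, Refined inversion statistics on permutations, *Electron. J. Combin.* **19** (2012). arXiv:1106.1995.

[6] F. Sun, M.-Q. Liu and D. K. J. Lin, Construction of orthogonal Latin hypercube designs, *Biometrika* **96** (2009), 971–974.

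[7] J. Yang and M.-Q. Liu, Construction of orthogonal and nearly orthogonal Latin hypercube designs from orthogonal designs, *Statist. Sinica* **22** (2012), 433–442.
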